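\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{\bf Chern-Simons Superpotentials of Heterotic Line Bundles\\ and Complex Structure Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Line bundles remain holomorphic under every deformation of a Calabi-Yau three-fold, and heterotic models built from them are usually assumed to leave the complex structure moduli massless. We show that their Chern-Simons superpotential can fix all of these moduli. We construct an anomaly-free, poly-stable sum of line bundles on a smooth, simply connected three-fold with $h^{2,1}=6$, whose superpotential has a Minkowski critical point with a mass matrix of full rank. A variant lifts 16 of the 19 moduli of the Schoen manifold. For line bundle and monad models on anti-canonical hypersurfaces we compute the superpotential as an explicit integral, and give a topological criterion for it to reduce to a flux superpotential. When the criterion fails, as it does for a known line bundle standard model completed by five-branes, the Chern-Simons invariants are generically irrational. We also obtain fractional invariants of every sufficiently large denominator without Wilson lines.
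\end{abstract}

\tableofcontents

\section{Introduction}

Sums of line bundles on Calabi-Yau three-folds have supplied a large share of the known heterotic standard models \cite{AGLP}. Stabilizing the moduli of these models has proved much harder than obtaining their spectrum. The main perturbative tool for the complex structure is the Atiyah mechanism, in which a bundle fails to stay holomorphic as the manifold is deformed \cite{AGLO}. It requires a non-Abelian bundle, and it can drive the three-fold to a singular point \cite{AGLO2}. Line bundles, which always deform, play no direct role in it.

The gauge bundle enters the superpotential in a second way. The Neveu-Schwarz field strength obeys
\begin{equation}\label{BI}
dH=\alpha'\left(\mathrm{tr}\,R\wedge R-\mathrm{tr}\,F\wedge F\right),
\end{equation}
and so $W=\int_X H\wedge\Omega$ contains a holomorphic Chern-Simons invariant in addition to the integer flux. For Wilson lines this invariant is a rational combination of periods \cite{GKLM}. Anderson, Gray, Lukas and Wang \cite{AGLW} studied it for non-flat bundles. Their direct computations all gave zero, which they related to a theorem of Thomas \cite{Thomas}. They also found one fractional example, using a Wilson line and subject to an unverified torsion condition, and they asked for a general quantization rule for $H$. Recent work on heterotic flux vacua continues to take $H$ integral \cite{BCLLO}.

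In this paper we determine the Chern-Simons term as a function of the complex structure, and find that it is often a new function of the moduli, independent of the periods. Our main results are as follows.
\begin{itemize}
\item A sum of line bundles can stabilize \emph{all} complex structure moduli of a smooth Calabi-Yau three-fold in a supersymmetric Minkowski vacuum, with no five-branes and no non-perturbative effects (Theorem \ref{main}). We know of no earlier example of this kind.
\item For anti-canonical hypersurfaces and their quotients, the outcome is decided by the anomaly class $\delta$ \emph{on the ambient space}. If $\delta=0$ the invariant vanishes. Otherwise it is generically irrational, so that no rule with rational values of $H$ can hold in general (Theorem \ref{dich}). On the tetra-quadric we give $W$ in closed form.
\item A single anomaly-free bundle on a simply connected three-fold has fractional invariants of every sufficiently large denominator, as the complex structure varies (Corollary \ref{frac}).
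\end{itemize}
As in \cite{AGLW}, we work at string tree level and to leading order in $\alpha'$.

Several ingredients come from earlier work. The link between Chern-Simons invariants and the Abel-Jacobi map is known \cite{Thomas,MW}, and relative periods were applied to heterotic superpotentials in \cite{JMW,GHKK}. In the absence of a quotient, the mathematics of Section \ref{calc} is essentially Griffiths' theory of primitive cycles \cite{Griffiths}; the associated extra solutions of the period equations appear in \cite{BHLSY}. What we add there is the extension to quotients and the application to heterotic models. Beauville \cite{Beauville} observed that a homologically trivial combination of products of divisors on a Calabi-Yau three-fold can have a non-zero Abel-Jacobi invariant. D-brane superpotentials from ruled surfaces were studied in \cite{KKLM}, and our stabilization mechanism is a relative of these. That the Bianchi identity can in principle obstruct moduli was shown in \cite{AGS}.

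Section \ref{basics} recalls the description of $W$ that we use. Section \ref{calc} computes it for hypersurfaces. Section \ref{stab} constructs the stabilized vacuum, and Section \ref{fracsec} discusses fractional invariants. We conclude in Section \ref{conc}. Two technical results are proved in the appendices.

\section{Basics of Chern-Simons superpotentials}\label{basics}

\subsection{The Abel-Jacobi description}

Let $X$ be a smooth projective Calabi-Yau three-fold with $h^{1,0}=h^{2,0}=0$. Let $V_1,V_2$ be holomorphic bundles with $c_1=0$ in the two $E_8$ factors, and let $C$ be a five-brane curve, possibly empty. We take Chern classes in the Chow group of cycles modulo rational equivalence and define
\begin{equation}\label{Z}
Z=c_2(V_1)+c_2(V_2)+C-c_2(TX)\in\CH^2(X).
\end{equation}
Anomaly cancellation says that $Z$ vanishes in $H^4(X,\ZZ)$, so that $Z=\partial\gamma$ for a three-chain $\gamma$. Integration over $\gamma$ gives a functional $\tilde\nu$ on $F^2H^3=H^{3,0}\oplus H^{2,1}$. Its class
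\[
\nu\in (F^2H^3)^*/H_3(X,\ZZ)\cong H^3(X,\RR)/H^3(X,\ZZ)
\]
is the Abel-Jacobi invariant of $Z$, and depends only on the rational equivalence class.

For $C=0$, flux quantization \cite{RW} states that $H/\alpha'$ represents the difference between the Cheeger-Simons characters $\hat c_2$ of the tangent and gauge connections. The Cheeger-Simons class of a Chern connection maps to the Chern class in Deligne cohomology \cite{Bry}. The Deligne class of a homologically trivial cycle is its Abel-Jacobi invariant \cite{EV}. Hence the harmonic part of $H/\alpha'$ is a lift of $\nu$, and
\begin{equation}\label{W}
W=\alpha'\langle\tilde\nu,\Omega\rangle=\alpha'\int_\gamma\Omega .
\end{equation}
We ignore the overall sign of $W$ throughout. Choosing the integer flux amounts to choosing the lift $\tilde\nu$. When $C\neq0$, (\ref{W}) also includes the usual five-brane superpotential \cite{GHKK}.

The real components of $\nu$ are the coefficients of the periods in the holomorphic Chern-Simons invariant of \cite{AGLW}, modulo integers. We call the invariant \emph{fractional} if $\nu$ is non-zero of finite order, and \emph{irrational} if $\nu$ has infinite order.

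\subsection{Vacua and masses}

Suppose that the data in (\ref{Z}) extend over the local deformation space of $X$, with coordinates $z^a$. This is automatic for sums of line bundles. Then $\tilde\nu$ is holomorphic and satisfies Griffiths' horizontality condition $\partial_a\langle\tilde\nu,\Omega\rangle=\langle\tilde\nu,\nabla_a\Omega\rangle$, where $\nabla$ is the Gauss-Manin connection \cite[Ch.~7]{Voisin}.

\begin{lemma}\label{vac}
The Minkowski conditions $W=\partial_aW=0$ hold at a point if and only if $\tilde\nu=0$ there. At such a point the rank of $\partial_a\partial_bW$ equals the rank of $d\tilde\nu$.
\end{lemma}

\begin{proof}
The classes $\Omega$ and $\nabla_a\Omega$ form a basis of $F^2H^3$, which gives the first claim. At a zero of $\tilde\nu$ we have $\alpha'\langle\partial_b\tilde\nu,\Omega\rangle=\partial_bW=0$ and $\alpha'\langle\partial_b\tilde\nu,\nabla_a\Omega\rangle=\partial_a\partial_bW$, which gives the second.
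\end{proof}

\section{Calculating the superpotential}\label{calc}

\subsection{General approach}

Let $Y$ be a smooth Fano four-fold with $H^3(Y,\ZZ)=0$, and let $X=\{p=0\}$ be a smooth anti-canonical divisor. Write $U=Y\setminus X$. Let $\omega_p$ be the four-form on $U$ inverse to the section $p$, and normalize $\Omega=\mathrm{Res}\,\omega_p$. We assume that
\begin{equation}
Z=\delta|_X,
\end{equation}
where $\delta$ is an integer combination of products of two divisor classes on $Y$.

When $Y$ is a product of projective spaces, this covers all sums, monads and extensions of ambient line bundles, along with five-branes on intersections of ambient divisors. One finds $\delta$ from the Whitney formula and $c_2(TX)=c_2(TY)|_X$. The maps in the defining sequences play no role, and the bundle need not extend to $Y$.

Anomaly cancellation only requires the class of $\delta$ to vanish on $X$. By the exact sequence $H_4(U)\to H_4(Y)\to H_2(X)$, this means that it is represented by a four-cycle $\Gamma\subset U$.

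\begin{proposition}\label{formula}
The superpotentials for the various choices of flux are
\begin{equation}\label{period}
W(p)=\frac{\alpha'}{2\pi i}\int_\Gamma\omega_p ,
\end{equation}
where $\Gamma$ runs over the four-cycles in $U$ that are homologous to $\delta$ in $Y$.
\end{proposition}

\begin{proof}
By Bertini's theorem, $\delta$ is represented by a combination $S$ of smooth surfaces transverse to $X$. Write $S-\Gamma=\partial\Xi$, with $\Xi$ a five-chain transverse to $X$. Then $\gamma=\Xi\cap X$, suitably oriented, has boundary $S\cap X$, which represents $Z$. Remove a small tubular neighbourhood of $X$ from $\Xi$ and apply Stokes' theorem. In the limit,
\[
\int_S\omega_p-\int_\Gamma\omega_p=\pm2\pi i\int_\gamma\Omega .
\]
The first term vanishes, since a $(4,0)$-form restricts to zero on a complex surface. Finally, two choices of $\Gamma$ differ by the tube over a three-cycle in $X$, and adding such a tube shifts $\gamma$ by that cycle.
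\end{proof}

\subsection{A non-vanishing theorem and its consequences}

To include realistic models we allow a finite group $G$ to act on $Y$, preserving the class of $\delta$. Let $\Lambda\subset H^0(Y,-K_Y)$ be a space of $G$-invariant sections. We assume that $\Lambda$ has no base points and that it maps $Y/G$ birationally onto its image. The basic case is $G=1$, with $-K_Y$ very ample and $\Lambda$ the space of all sections.

\begin{theorem}\label{dich}
\begin{enumerate}
\item[(a)] If $\delta=0$ in $H^4(Y,\ZZ)$, then $\nu=0$ for every smooth $X$.
\item[(b)] If $\delta\neq0$ in $H^4(Y,\mathbb{Q})$, then on no open subset of $\Lambda$ is $W$ a linear combination of periods of $\Omega$ with constant complex coefficients. For $p\in\Lambda$ outside a countable union of proper analytic subsets, the Chern-Simons invariant is irrational and $W\neq0$ for every integer flux.
\end{enumerate}
\end{theorem}

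\begin{proof}
In case (a), $\nu$ is the restriction of the Abel-Jacobi invariant of $\delta$ on $Y$. This vanishes because $H^3(Y,\ZZ)=0$.

For (b), let $A\subset\cO(U)^G$ be the algebra generated by the functions $q/p$ with $q\in\Lambda$. The derivatives of $\omega_p$ of all orders along $\Lambda$ span $A\,\omega_p$. We claim that these forms span $H^4(U,\CC)^G$.

The variety $U$ is affine, so every class in $H^4(U,\CC)$ is represented by an algebraic four-form $\eta\in\cO(U)\,\omega_p$. By our assumptions, $\cO(U)^G$ is finite over $A$ and has the same field of fractions. There is therefore a non-zero $g\in A$ with $g\,\cO(U)^G\subset A$. The set $N=\{g=0\}\subset U$ is affine of dimension at most three, so $H^4(N,\CC)=0$. The de Rham complex of $U$, completed along $N$, computes $H^*(N,\CC)$ \cite{Hartshorne}. Hence $\eta=d\hat\beta$ for a formal three-form $\hat\beta$ along $N$. If $\beta$ is an algebraic three-form that agrees with $\hat\beta$ modulo $g^2$, then $\eta-d\beta\in g\,\cO(U)\,\omega_p$. Averaging over $G$ proves the claim.

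Now suppose that $W$ is a constant combination of periods near $p$. Subtracting the corresponding tubes from $\Gamma$ gives a class $\Gamma'\in H_4(U,\CC)$ with $\int_{\Gamma'}\omega_p\equiv0$. Differentiating and using the claim, we see that the $G$-average of $\Gamma'$ is zero. Tubes bound in $Y$, so the image of this average in $H_4(Y,\CC)$ is $\delta$. This is a contradiction.

It follows that for each integer $k\geq1$ and each integral three-cycle $\sigma$, the holomorphic function $kW-\alpha'\int_\sigma\Omega$ is not identically zero. There are countably many such functions. If $\nu(p)$ has finite order, or if $W(p)=0$ for some flux, then one of them vanishes at $p$.
\end{proof}

If $G$ acts freely on $X$, the invariant of a model on $X/G$ pulls back to that of the model on $X$. In case (b) it is therefore generically irrational as well, whatever equivariant structure and Wilson lines are used.

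The theorem explains the zeros found in \cite{AGLW}. The real bundle isomorphisms used there are built on the ambient space, and this forces $\delta=0$. There is also no conflict with the theorem of Thomas \cite{Thomas}, which measures each bundle against a reference connection extending to $Y$. A common reference for the gauge and tangent bundles can exist only if $\delta=0$.

\subsection{An explicit example}

Take the tetra-quadric in $Y=(\PP^1)^4$, with affine coordinates $z_i$ and hyperplane classes $H_i$. Here $c_2(TX)=4\sum_{i<j}H_iH_j$. The classes that vanish in $H^4(X,\ZZ)$ are
\[
(a,b,c):=a(H_1H_2+H_3H_4)+b(H_1H_3+H_2H_4)+c(H_1H_4+H_2H_3),\qquad a+b+c=0 .
\]
The graph of complex conjugation in $\PP^1\times\PP^1$ has class $H_2-H_1$. Hence the cycles $\{(z,w,\bar z,\bar w)\}$ and $\{(z,\bar z,w,\bar w)\}$ have classes $(1,0,-1)$ and $(0,1,-1)$. With $\omega_p=dz_1dz_2dz_3dz_4/p$, Proposition \ref{formula} gives, for $\delta=(a,b,c)$,
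\begin{equation}\label{closed}
W=\frac{2\alpha'}{\pi i}\int_{\CC^2}d^2z\,d^2w\left[\frac{a}{p(z,w,\bar z,\bar w)}-\frac{b}{p(z,\bar z,w,\bar w)}\right]+\text{integer flux terms}.
\end{equation}
This holds whenever $p$ has no zero on the two cycles, and elsewhere by analytic continuation. It holds, for instance, for all smooth $p$ near
\[
(1+z_1z_2)^2(1+z_3z_4)^2+(1+z_1z_3)^2(1+z_2z_4)^2,
\]
which is positive on both cycles.

\paragraph{A model without five-branes.} Let $L=\cO_X(1,1,-1,-1)$ and $V_1=L^3\oplus(L^*)^{\oplus3}$. All slopes vanish for $J=\sum_iH_i$. We have $c_2(V_1)=-6\,c_1(L)^2$, so $\delta=(-16,8,8)$. The anomaly cancels, but there is no Minkowski vacuum for very general $p$.

Vacua do exist on special loci. Let $p=\sum_{k=1}^3P_k(z_1,z_2)Q_k(z_3,z_4)$, where neither triple has a common zero, and put $u=2H_1+2H_2$ and $v=2H_3+2H_4$. The monad $\cO_X(-u)\to\cO_X^{\oplus3}\to\cO_X(v)$ defined by $P$ and $Q$ has cohomology $\cO_X(u-v)$. Taking Chern classes gives $u^2-uv+v^2=0$ in $\CH^2(X)$. Since $\delta=-2(u^2-uv+v^2)$, we have $\nu=0$ on this locus.

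\paragraph{A standard model.} The model of \cite{BCL} is the sum of the five line bundles with degrees
\[
(-1,0,0,1),\quad(-1,-3,2,2),\quad(0,1,-1,0),\quad(1,1,-1,-1),\quad(1,1,0,-2),
\]
on the quotient by $G=\ZZ_2\times\ZZ_2$. Its second Chern class is
\[
c_2(V_1)=-5H_1H_2+3H_1H_3+6H_1H_4+8H_2H_3+9H_2H_4-5H_3H_4 .
\]
Take the hidden bundle to be trivial and wrap five-branes on the elliptic fibers $H_iH_j$. The only non-negative combination that cancels the anomaly is $C=6H_1H_3+2H_1H_4$, and then $\delta=(-9,5,4)\neq0$.

It remains to check the hypothesis on $\Lambda$. The group acts by $z_i\to-z_i$ and $z_i\to1/z_i$ on all four factors at once. On each factor it has eigensections $\alpha_i=z_i$, $\beta_i=1+z_i^2$ and $\gamma_i=1-z_i^2$, no two of which vanish together. The invariants include the product of any of $\alpha_1\alpha_2,\beta_1\beta_2,\gamma_1\gamma_2$ with any of $\alpha_3\alpha_4,\beta_3\beta_4,\gamma_3\gamma_4$, so there are no base points. Ratios of invariants give all $\beta_i\beta_j/\alpha_i\alpha_j$ and $\gamma_i\gamma_j/\alpha_i\alpha_j$ with $i\neq j$. These determine a general point up to two signs, which is the action of $G$.

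Theorem \ref{dich}(b) therefore applies. With this completion, the model has no perturbative Minkowski vacuum at a very general complex structure, for any flux.

\section{Stabilizing the complex structure}\label{stab}

We now use this superpotential to fix moduli. The idea is to let $Z$ be a sum of products of divisors, which at a special complex structure are disjoint surfaces ruled over elliptic curves. Then $Z=0$ at that point. If one surface is deformed away, its line bundle acquires holonomy along the elliptic curve in the other, and this makes $\nu$ non-zero at first order.

\subsection{The manifold}

Let $B_1\to\PP^1$ be the rational elliptic surface
\begin{equation}\label{surf}
y^2=x\,(x-t^2)\,\big(x-(t-2)^2\big),
\end{equation}
and let $B_2$ be obtained from it by $t\to1-t$. The singular fibers are as follows.
\begin{center}
\begin{tabular}{|c|ccccc|}\hline
$t$&$0$&$1$&$\infty$&$2$&$-1$\\\hline
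$B_1$&$I_4$&$I_2$&$I_2$&$I_4$&smooth\\
$B_2$&$I_2$&$I_4$&$I_2$&smooth&$I_4$\\\hline
\end{tabular}
\end{center}
We label the three shared points $0,1,\infty$ by $s\in\ZZ_3$. Over $s$, the fiber of $X_0=B_1\times_{\PP^1}B_2$ is $I_{m_s}\times I_{n_s}$. Its components are copies of $\PP^1\times\PP^1$, labelled cyclically by $(i,j)\in\ZZ_{m_s}\times\ZZ_{n_s}$. Let $D_s^0$ be the sum of the components with $i,j$ both even, $D_s^1$ the sum of those with $i,j$ both odd, and $D_s^2$ the sum of the rest.

The three-fold $X_0$ has $8+8+4=20$ nodes. Near each it is given by $uv=u'v'=t$, with $D_s^0=\{u=u'=0\}$. Let $X$ be the blow-up of $X_0$ along $\bigcup_sD_s^0$. This is a projective small resolution, and hence a smooth Calabi-Yau three-fold of the type studied by Schoen \cite{Schoen}. We keep the names $D_s^k$ for the strict transforms. One chart of the blow-up is
\begin{equation}\label{chart}
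u'=ur,\qquad v=rv',\qquad t=urv',
\end{equation}
and the other is similar. The exceptional curve is the local intersection of $D_s^0$ and $D_s^1$, and the two local branches of $D_s^2$ are separated. Thus each shared fiber has simple normal crossings, and each $D_s^k$ is a disjoint union of smooth surfaces.

The Euler number is $\sum_sm_sn_s+20=40$. Both surfaces have Mordell-Weil rank zero. Their generic fibers are not isogenous, because they degenerate at different points, so the generic fiber of $X\to\PP^1$ has Picard group of rank two. Adding the fiber class $F$ and the extra components of the five reducible fibers gives
\begin{equation}
h^{1,1}(X)=2+1+(7+7+3+3+3)=26,\qquad h^{2,1}(X)=26-20=6 .
\end{equation}
Since $X\to\PP^1$ has a section, $\pi_1(X)$ is generated by the loops in a smooth fiber. Each of the two elliptic factors of that fiber lies in a copy of $B_1$ or $B_2$ inside $X$. These surfaces are simply connected, and so $X$ is too.

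\subsection{The bundle}

Let $\theta_c$ and $\theta'_c$, with $c\in\ZZ_4$, be the components of the unshared $I_4$ fibers of $B_1$ and $B_2$. We use the same symbols for their pullbacks to $X$. Define
\begin{equation}\label{bundle}
V_1=\bigoplus_{c\in\ZZ_3}\cO_X\Big(\sum_{s\in\ZZ_3}D_s^{c+s}-F\Big),\qquad
V_2=\bigoplus_{c\in\ZZ_4}\cO_X(\theta_c-\theta'_c).
\end{equation}
Both have $c_1=0$, and we embed them through $SU(3)\times SU(4)\subset E_8\times E_8$.

\begin{theorem}\label{main}
The compactification (\ref{bundle}) on $X$, without five-branes, has the following properties.
\begin{enumerate}
\item[(a)] $c_2(V_1)+c_2(V_2)=c_2(TX)$ in $\CH^2(X)$, and hence in $H^4(X,\ZZ)$.
\item[(b)] There is a K\"ahler class for which all seven line bundles have slope zero.
\item[(c)] For a suitable integer flux, $W=\partial_aW=0$ at $X$, and $\partial_a\partial_bW$ has rank $h^{2,1}(X)=6$.
\end{enumerate}
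The vacuum is therefore isolated in complex structure moduli space, and all complex structure moduli are massive.
\end{theorem}

\begin{proof}[Proof of (a)]
Let $f_i\in\CH^2(X)$ be the pullback of the class of a point on the rational surface $B_i$. Appendix \ref{appA} shows that
\begin{equation}\label{c2X}
c_2(TX)=4f_1+4f_2+\sum_s\sum_{k<l}D_s^kD_s^l .
\end{equation}
Different fibers are disjoint, and $F^2=F\cdot D_s^k=0$. Therefore $c_2(V_1)=\sum_s\sum_{k<l}D_s^kD_s^l$.

Next, we have $\sum_c\theta_c=\sum_c\theta'_c=F$, together with $\sum_{c<d}\theta_c\theta_d=4f_1$ and $\sum_{c<d}\theta'_c\theta'_d=4f_2$. Hence
\[
c_2(V_2)=4f_1+4f_2-\sum_{c\neq d}\theta_c\theta'_d=4f_1+4f_2+\sum_c\theta_c\theta'_c .
\]
Combining these results,
\begin{equation}\label{Zex}
Z=\sum_c\theta_c\,\theta'_c .
\end{equation}
On $X$ the divisors $\theta_c$ and $\theta'_c$ lie over $t=2$ and $t=-1$, so $Z=0$.
\end{proof}

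\begin{proof}[Proof of (b)]
Choose ample rational classes $h_i$ on $B_i$ that have degree $1/m$ on every component of each $I_m$ fiber. Such a class is obtained by adding to a section a suitable combination of fiber components and a large multiple of $F$. Set
\[
J=h_1+h_2-\sum_s\epsilon_sD_s^0,\qquad \mathrm{vol}(D)=\tfrac12J^2\cdot D .
\]
Then $\mathrm{vol}(F)=1$ and $\mathrm{vol}(\theta_c)=\mathrm{vol}(\theta'_c)=1/4$, so the summands of $V_2$ have slope zero.

Consider a shared fiber $I_m\times I_n$ with parameter $\epsilon$. Each parity type of $(i,j)$ occurs $mn/4$ times. An odd-odd component is $\PP^1\times\PP^1$ blown up in four points, and meets $D_s^0$ in the four exceptional curves. Its volume is $\frac1{mn}-2\epsilon^2$. An even-odd component is $\PP^1\times\PP^1$ and meets $D_s^0$ in two parallel rulings, so its volume is $\frac1m(\frac1n-2\epsilon)$. An odd-even component has volume $(\frac1m-2\epsilon)\frac1n$. With
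\[
\rho_s=\tfrac12(m_s+n_s)\epsilon_s,\qquad \sigma_s=\tfrac12m_sn_s\epsilon_s^2,
\]
we find
\[
\mathrm{vol}(D_s^1)=\tfrac14-\sigma_s,\qquad \mathrm{vol}(D_s^2)=\tfrac12-\rho_s,\qquad \mathrm{vol}(D_s^0)=\tfrac14+\rho_s+\sigma_s .
\]
The slopes of the summands of $V_1$ therefore vanish when
\begin{equation}\label{slopes}
\rho_{-c}-\rho_{2-c}+\sigma_{-c}-\sigma_{1-c}=0,\qquad c\in\ZZ_3 .
\end{equation}
These three equations sum to zero. The $\sigma_s$ are quadratic in the $\rho_s$, so the linearization at the origin has rank two and kernel $\rho\propto(1,1,1)$. By the implicit function theorem there is a curve of solutions tangent to this direction.

Along one half of this curve the vector $(\epsilon_s)$ approaches zero from the interior of the positive octant. The class $h_1+h_2$ is pulled back from an ample class on $X_0$. For positive $\epsilon_s$, the class $-\sum_s\epsilon_sD_s^0$ is relatively ample for the blow-up. Hence $J$ is K\"ahler at points of the curve close to the origin. It can then be rescaled to large volume.
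\end{proof}

\subsection{The mass matrix}

\begin{proof}[Proof of (c)]
Lemma \ref{deform} gives three-parameter deformations $B_1(\varphi)$ and $B_2(\varphi')$, with $\sum_c\varphi_c=\sum_c\varphi'_c=0$, in which the three shared fibers persist. We place those fibers at $t=0,1,\infty$. For small parameters, the remaining singular fibers stay near $t=2$ and $t=-1$ respectively. The construction above then gives a smooth six-parameter family $X(\varphi,\varphi')$, on which $\theta_c$ and $\theta'_c$ survive as line bundles. The derivation of (\ref{Zex}) applies to every member. We choose the flux so that $\tilde\nu=0$ at the origin, which is possible by (a).

First set $\varphi'=0$, and let $E_\varphi$ be the smooth fiber of $B_1(\varphi)$ over $t=-1$. The class $\theta'_c$ is represented by the ruled surface $E_\varphi\times\theta'_c$, so
\[
Z=\sum_c\big(\theta_c|_{E_\varphi}\big)\times\theta'_c .
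\]
Let $\iota'_c:H^1(E_\varphi)\to H^3(X)$ be the pullback to this surface followed by the Gysin map. It is integral and maps $H^{0,1}$ to $H^{1,2}$. The Abel-Jacobi map is compatible with such correspondences, so
\begin{equation}\label{cyl}
\nu(\varphi,0)=\sum_c\iota'_c\big(\theta_c|_{E_\varphi}\big),\qquad \theta_c|_{E_\varphi}\in\Pic^0(E_\varphi).
\end{equation}
The same holds with the two surfaces exchanged, with a curve $E'_{\varphi'}\subset B_2(\varphi')$ over $t=2$ and maps $\iota_c$. The derivative of $\tilde\nu$ at the origin in the direction $(\varphi,\varphi')$ is thus
\begin{equation}\label{deriv}
\xi=\sum_c\iota'_c(w_c)+\sum_c\iota_c(w'_c)\in H^{1,2}(X),
\end{equation}
where $w_c\in H^{0,1}(E_0)$ and $w'_c\in H^{0,1}(E'_0)$ are the derivatives of the restricted line bundles. By Lemma \ref{deform}, $w_c$ vanishes only if $\varphi_c$ does, and likewise for $w'_c$. Also $\sum_cw_c=\sum_cw'_c=0$, because $F$ is trivial on every fiber.

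We now show that $\xi\neq0$ unless $w=w'=0$. For $\alpha,\beta\in H^1(E_0)$,
\begin{equation}\label{pair}
\int_X\iota'_c(\alpha)\wedge\iota'_d(\beta)=(\theta'_c\cdot\theta'_d)_{B_2}\int_{E_0}\alpha\wedge\beta .
\end{equation}
For $c\neq d$ this follows from the transverse intersection of the two ruled surfaces. For $c=d$ it follows because the normal bundle is pulled back from that of $\theta'_c\subset B_2$. There is a similar formula for $\iota_c$. The images of $\iota_c$ and $\iota'_d$ are orthogonal, as they are supported on different fibers.

The intersection matrix of an $I_m$ fiber is negative definite on vectors whose entries sum to zero. The pairing (\ref{pair}) is therefore non-degenerate on such vectors, and $\xi=0$ forces $w=w'=0$.

Since $H^{1,2}$ injects into $(F^2H^3)^*$, the map $d\tilde\nu$ is injective on our six-parameter family. That family is pulled back from the six-dimensional deformation space of $X$, so $d\tilde\nu$ has rank six there too. Lemma \ref{vac} completes the proof.
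\end{proof}

\subsection{The Schoen manifold}

The same mechanism works on a manifold widely used in model building. Move the base of $B_2$ by a general M\"obius transformation, so that no singular fiber is shared. The fiber product is then a smooth Schoen manifold, with $h^{2,1}=19$. Pair the four singular fibers of $B_1$ with fibers of $B_2$ of the same type. Label the pairs by $r$, and their components by $\theta_{r,c}$ and $\theta'_{r,c}$. Define
\[
V_{(r)}=\bigoplus_c\cO_X(\theta_{r,c}-\theta'_{r,c}).
\]
These bundles have ranks $4,4,2,2$, and we place one of each rank in each $E_8$.

\begin{theorem}\label{schoen}
This sum of line bundles is anomaly-free and poly-stable with slope zero. For a suitable flux it has a Minkowski vacuum in which at least $16$ complex structure moduli are massive.
\end{theorem}

\begin{proof}
All slopes vanish for $J=h_1+h_2$. Appendix \ref{appA} gives $c_2(TX)=12f_1+12f_2$. The calculation leading to (\ref{Zex}) then gives $Z=\sum_{r,c}\theta_{r,c}\theta'_{r,c}$, which is zero at the chosen point. Apply Lemma \ref{deform} to all four fibers of each surface, obtaining $8+8$ parameters. Equation (\ref{deriv}) becomes a sum of eight terms, supported on eight different fibers. As before, it vanishes only when all the parameters do.
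\end{proof}

\section{Fractional Chern-Simons invariants}\label{fracsec}

The fractional example of \cite{AGLW} relies on a non-trivial fundamental group. It also leaves open whether the anomaly cancels in torsion. Equation (\ref{cyl}) gives examples free of both features.

\begin{corollary}\label{frac}
For every sufficiently large integer $N$, there is a deformation of the simply connected three-fold $X$ of Theorem \ref{main} on which the bundle (\ref{bundle}) has a Chern-Simons invariant $\nu$ of order exactly $N$. The bundle is poly-stable and cancels the anomaly in integral cohomology. There are also such deformations with irrational invariant.
\end{corollary}

\begin{proof}
The anomaly and slope conditions are topological and the K\"ahler condition is open, so all three survive small deformations. Identify $\Pic^0(E_\varphi)$ with $H^1(E_0,\RR)/H^1(E_0,\ZZ)$ by parallel transport. By Lemma \ref{deform}, the map $\varphi\mapsto(\theta_c|_{E_\varphi})_c$ is a local diffeomorphism onto the quadruples with sum zero. By (\ref{pair}), the integral map $\sum_c\iota'_c$ is injective on the tangent space to this set. So $\nu(\varphi,0)$ fills a neighbourhood of zero in a fixed six-dimensional subtorus of $H^3(X,\RR)/H^3(X,\ZZ)$. Any such neighbourhood contains points of every sufficiently large order, and points of infinite order.
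\end{proof}

\section{Conclusions and outlook}\label{conc}

We have shown that the Chern-Simons term of a heterotic compactification can depend non-trivially on the complex structure, even when the gauge bundle is Abelian. The general quantization rule is that the harmonic part of $H/\alpha'$ is congruent to the Abel-Jacobi invariant $\nu$, and this invariant need not be rational. For hypersurfaces, whether it vanishes identically can be read off from the line bundle integers by computing $\delta$.

This has two consequences for model building. First, the usual anomaly and slope conditions do not guarantee a vacuum: a model with $\delta\neq0$ is supersymmetric in Minkowski space at most on a proper subset of its complex structure moduli space. Second, that subset can be useful. In Theorem \ref{main} the vacuum is an isolated point, at which the three-fold is smooth and every complex structure modulus is massive.

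Our results concern the leading-order superpotential. They do not fix the dilaton, the K\"ahler moduli left free by the slope conditions, or the charged bundle moduli, and the stabilized example is not a standard model. A natural next step is to compute $\delta$ across the existing lists of line bundle standard models and their hidden sectors. One could then use (\ref{closed}) and its analogues to look for isolated vacua with a realistic spectrum.

\appendix

\section{The second Chern class of the fiber product}\label{appA}

Let $\pi:X\to\PP^1$ be any of the three-folds of Section \ref{stab}, with projections $p_i:X\to B_i$. Let $\Sigma\subset\PP^1$ be the set of shared points, which is empty for the Schoen manifold. Write $\Omega^1(\log)$ for one-forms with logarithmic poles along $\Sigma$ or its preimage. There is an exact sequence of vector bundles
\begin{equation}\label{log}
0\to\pi^*\Omega^1_{\PP^1}(\log)\to p_1^*\Omega^1_{B_1}(\log)\oplus p_2^*\Omega^1_{B_2}(\log)\to\Omega^1_X(\log)\to0 .
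\end{equation}
Away from $\Sigma$ this is the conormal sequence of $X$ in $B_1\times B_2$. Over $\Sigma$ it is checked in coordinates. For example, in the chart (\ref{chart}) the logarithmic differentials of $u,v,u',v'$ generate those of $u,r,v'$, with the single relation $d\log(uv)=d\log(u'v')$. At points where at most one of the two fibers is singular, the check is immediate.

For a simple normal crossing divisor with components $D_a$, the residue sequence gives
\[
c(\Omega^1)=c(\Omega^1(\log))\prod_a(1-D_a).
\]
On the surfaces, $c(\Omega^1_{B_i})=1-F+12f_i$, and the product of the factors $(1-D_a)$ over an $I_m$ fiber is $1-F+mf_i$. On $X$, the product over the fiber at $s$ is $1-F+\sum_{k<l}D_s^kD_s^l$ up to degree two, because the components of each $D_s^k$ are disjoint.

Now take total Chern classes in (\ref{log}). The degree-one term of each of these factors is a multiple of $F$, and $F^2=0$. The degree-two terms therefore simply add, giving
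\begin{equation}
c_2(TX)=\Big(12-\sum_{s\in\Sigma}m_s\Big)f_1+\Big(12-\sum_{s\in\Sigma}n_s\Big)f_2+\sum_{s\in\Sigma}\sum_{k<l}D_s^kD_s^l
\end{equation}
in $\CH^2(X)$. With three shared fibers we have $\sum_sm_s=\sum_sn_s=8$, which gives (\ref{c2X}). The argument does not depend on the types of the unshared fibers, so it applies to the deformed three-folds as well.

\section{Deformations of the elliptic surfaces}\label{appB}

\begin{lemma}\label{deform}
Let $B$ be the surface (\ref{surf}), and let $R$ be a set of its singular fibers, with components $\theta_{r,c}$. There is a family $B(\varphi)$ of rational elliptic surfaces with $B(0)=B$, defined for small $\varphi_{r,c}\in\CC$ with $\sum_c\varphi_{r,c}=0$ for each $r\in R$, which has the following properties.
\begin{enumerate}
\item[(i)] The singular fibers not in $R$ persist, with their types.
\item[(ii)] For any holomorphic family of smooth fibers $E_\varphi\subset B(\varphi)$, the derivative of $\theta_{r,c}|_{E_\varphi}\in\Pic^0(E_\varphi)$ at $\varphi=0$ is $\varphi_{r,c}$ times a non-zero element of $H^{0,1}(E_0)$.
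\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth fiber $E$. The surface $B$ is obtained from $\PP^2$ by nine successive blow-ups, at points of the smooth cubic $E$ or its strict transforms. Let $\ell,e_1,\dots,e_9$ be the corresponding basis of $\Pic(B)$.

The components of the singular fibers lie in $F^\perp$, and the only linear relations among them say that all fibers have the same class. Moreover $\ell\notin F^\perp$. We can therefore choose a homomorphism $\psi:\Pic(B)\to\CC$, linear in $\varphi$, such that $\psi(\theta_{r,c})=\varphi_{r,c}$ and $\psi$ vanishes on $\ell$, on $F$ and on the components of the other fibers.

Identify $\CC$ with the universal cover of $\Pic^0(E)$. Define $B(\varphi)$ by translating the $i$-th blown-up point along $E$ by $\psi(e_i)$. This shifts the restriction of each class to $E$ by its value under $\psi$. Since $\psi(F)=0$, the normal bundle of $E$ stays trivial, and $|E|$ is an elliptic pencil with section $e_9$.

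Let $\theta$ be the class of a component of a singular fiber of $B$, and consider on $B(\varphi)$ the sequence
\begin{equation}\label{res}
0\to\cO(\theta-E)\to\cO(\theta)\to\cO(\theta)|_E\to0 .
\end{equation}
We have $K=-E$. For small $\varphi$, Serre duality and semicontinuity give $H^2(\theta-E)=H^0(-\theta)^*=0$, and hence also $H^2(\theta)=0$. Riemann-Roch gives $\chi(\theta)=0$. If $\theta|_E$ is trivial, then $H^1(\theta)$ surjects onto $H^1(\cO_E)=\CC$, so $h^0(\theta)=h^1(\theta)\geq1$. By semicontinuity $h^0(\theta)=1$, and the curve $\theta$ deforms with the surface. This proves (i).

For the constant family $E_\varphi=E$, statement (ii) holds by construction. To pass to other fibers, let $\theta=\theta_{r,c}$, and let $o(\varphi)\in H^1(B,\cO(\theta))\cong\CC$ be the obstruction to extending the section of $\cO(\theta)$ to first order in the direction $\varphi$. That section trivializes $\cO(\theta)$ on any smooth fiber $E_0$. By naturality, the restriction of $o(\varphi)$ to $H^1(E_0,\cO)$ is, up to sign, the derivative of $\theta|_{E_\varphi}$. The sequence (\ref{res}) for $E_0\subset B$ shows that this restriction map is an isomorphism. The derivatives for any two families of smooth fibers are therefore non-zero multiples of each other, which proves (ii).
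\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLP} L.~B.~Anderson, J.~Gray, A.~Lukas and E.~Palti, ``Two Hundred Heterotic Standard Models on Smooth Calabi-Yau Threefolds,'' arXiv:1106.4804; ``Heterotic Line Bundle Standard Models,'' arXiv:1202.1757.

\bibitem{AGLO} L.~B.~Anderson, J.~Gray, A.~Lukas and B.~Ovrut, ``Stabilizing the Complex Structure in Heterotic Calabi-Yau Vacua,'' arXiv:1010.0255; ``The Atiyah Class and Complex Structure Stabilization in Heterotic Calabi-Yau Compactifications,'' arXiv:1107.5076.

\bibitem{AGLO2} L.~B.~Anderson, J.~Gray, A.~Lukas and B.~Ovrut, ``Vacuum Varieties, Holomorphic Bundles and Complex Structure Stabilization in Heterotic Theories,'' arXiv:1304.2704.

\bibitem{GKLM} S.~Gukov, S.~Kachru, X.~Liu and L.~McAllister, ``Heterotic moduli stabilization with fractional Chern-Simons invariants,'' arXiv:hep-th/0310159; F.~Apruzzi, F.~F.~Gautason, S.~Parameswaran and M.~Zagermann, ``Wilson lines and Chern-Simons flux in explicit heterotic Calabi-Yau compactifications,'' arXiv:1410.2603.

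\bibitem{AGLW} L.~B.~Anderson, J.~Gray, A.~Lukas and J.~Wang, ``Chern-Simons Invariants and Heterotic Superpotentials,'' arXiv:2006.03082.

\bibitem{Thomas} R.~Thomas, ``A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on K3 fibrations,'' J.~Diff.~Geom.~{\bf 54} (2000) 367; ``Gauge Theory on Calabi-Yau Manifolds,'' D.Phil.~thesis, Oxford (1997).

\bibitem{BCLLO} E.~I.~Buchbinder, A.~Constantin, L.~T.~Y.~Leung, A.~Lukas and B.~Ovrut, ``Heterotic Flux Vacua with a Small Superpotential,'' arXiv:2605.04148.

\bibitem{MW} D.~R.~Morrison and J.~Walcher, ``D-branes and Normal Functions,'' arXiv:0709.4028.

\bibitem{JMW} H.~Jockers, P.~Mayr and J.~Walcher, ``On N=1 4d Effective Couplings for F-theory and Heterotic Vacua,'' arXiv:0912.3265.

\bibitem{GHKK} T.~W.~Grimm, T.-W.~Ha, A.~Klemm and D.~Klevers, ``Five-Brane Superpotentials and Heterotic/F-theory Duality,'' arXiv:0912.3250.

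\bibitem{Griffiths} P.~A.~Griffiths, ``On the periods of certain rational integrals I, II,'' Ann.~Math.~{\bf 90} (1969) 460, 496.

\bibitem{BHLSY} S.~Bloch, A.~Huang, B.~H.~Lian, V.~Srinivas and S.-T.~Yau, ``On the Holonomic Rank Problem,'' arXiv:1302.4481.

\bibitem{Beauville} A.~Beauville, ``On the splitting of the Bloch-Beilinson filtration,'' in {\it Algebraic Cycles and Motives}, Vol.~2, Cambridge University Press (2007).

\bibitem{KKLM} S.~Kachru, S.~Katz, A.~Lawrence and J.~McGreevy, ``Mirror symmetry for open strings,'' arXiv:hep-th/0006047.

\bibitem{AGS} L.~B.~Anderson, J.~Gray and E.~Sharpe, ``Algebroids, Heterotic Moduli Spaces and the Strominger System,'' arXiv:1402.1532; X.~de la Ossa and E.~E.~Svanes, ``Holomorphic Bundles and the Moduli Space of N=1 Supersymmetric Heterotic Compactifications,'' arXiv:1402.1725.

\bibitem{RW} R.~Rohm and E.~Witten, ``The Antisymmetric Tensor Field in Superstring Theory,'' Annals Phys.~{\bf 170} (1986) 454.

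\bibitem{Bry} J.-L.~Brylinski, ``Comparison of the Beilinson-Chern classes with the Chern-Cheeger-Simons classes,'' in {\it Advances in Geometry}, Birkh\"auser (1999); N.~Hao, ``D-bar Spark Theory and Deligne Cohomology,'' arXiv:0808.1741, Section 8.

\bibitem{EV} H.~Esnault and E.~Viehweg, ``Deligne-Beilinson cohomology,'' in {\it Beilinson's Conjectures on Special Values of L-functions}, Academic Press (1988).

\bibitem{Voisin} C.~Voisin, {\it Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press (2003).

\bibitem{Hartshorne} R.~Hartshorne, ``On the de Rham cohomology of algebraic varieties,'' Publ.~Math.~IH\'ES {\bf 45} (1975) 5.

\bibitem{BCL} E.~I.~Buchbinder, A.~Constantin and A.~Lukas, ``The Moduli Space of Heterotic Line Bundle Models: a Case Study for the Tetra-Quadric,'' arXiv:1311.1941.

\bibitem{Schoen} C.~Schoen, ``On fiber products of rational elliptic surfaces with section,'' Math.~Z.~{\bf 197} (1988) 177.

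\end{thebibliography}
\end{document}
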